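# The price of envy-free contracts with subsidies: a short proof and the exact value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Chen and Li proved that the price of fairness of envy-free contracts with subsidies is $n^{n+O(1)}$ for $n$ agents. We give a short, self-contained proof. The upper bound is one application of the pigeonhole principle, and the lower bound is one chain of envy inequalities. The two bounds match, so the price of fairness is exactly $1+n+\dots+n^{n-1}$.

## 1. The model and the result

We use the model of [1]. There are $n\ge2$ agents and a finite set of tasks. Task $j$ has reward $r_j\in[0,1]$. Agent $i$ can work on it at cost $c_{ij}\ge0$, and then succeeds with probability $p_{ij}\in[0,1]$. If she is paid a share $\alpha\in[0,1]$ of the reward on success, her utility from working is

$$u_{ij}(\alpha)=\alpha p_{ij}r_j-c_{ij}.$$

Call $w_{ij}=u_{ij}(1)$ her *surplus* on task $j$, and put $W_j=\max_i w_{ij}$. As in [1], we assume $W_j\ge0$ for every task.

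A *contract* consists of a partition $(S_1,\dots,S_n)$ of the tasks into possibly empty sets, shares $\alpha_j\in[0,1]$, and subsidies $s_i\ge0$. It must satisfy the *effort constraints* $u_{ij}(\alpha_j)\ge0$ for $j\in S_i$. Agent $i$ values the tasks and subsidy of agent $h$ at

$$V_i(h)=s_h+\sum_{j\in S_h}\max\{u_{ij}(\alpha_j),0\}.$$

Her own *payoff* is $V_i(i)\ge0$. The contract is *envy-free with subsidies* (EFS) if $V_i(i)\ge V_i(h)$ for all $i,h$.

The principal's revenue is $\sum_i\sum_{j\in S_i}(1-\alpha_j)p_{ij}r_j-\sum_i s_i$. By the effort constraints, this is total surplus minus total payoff:

$$\mathrm{Rev}=\sum_i\sum_{j\in S_i}w_{ij}-\sum_iV_i(i).\tag{1}$$

Let $\mathrm{OPT}$ be the optimal revenue over all contracts, and $\mathrm{OPT}_{\rm EFS}$ the optimal revenue over EFS contracts. By (1), $\mathrm{OPT}=\sum_jW_j$. To attain this value, pay no subsidies and give each task to an agent of largest surplus, at a share where her utility is zero.

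The *price of fairness* $\mathrm{PoF}(n)$ is the supremum of $\mathrm{OPT}/\mathrm{OPT}_{\rm EFS}$ over all $n$-agent instances with $\mathrm{OPT}>0$.

### Previous results

Castiglioni, Chen and Li introduced envy-free contracts in [2] and showed that, without subsidies, the price of fairness is unbounded. They added subsidies in [1], whose main theorem (Theorem 4.1) is $\mathrm{PoF}(n)=n^{n+O(1)}$. More precisely, they prove

$$\frac{n^{n-1}}{(1+1/n)^{n-1}}\le\mathrm{PoF}(n)\le(n+1)^n,$$

with the lower bound for $n\ge3$. These bounds differ by a factor asymptotic to $e^2n$. To my knowledge they are the best previous bounds, and [1] contains the only previous proof of the theorem.

### What is new

We give a simpler proof, which also closes the gap. Both halves rest on the sequence

$$g_0=0,\qquad g_{k+1}=n\,g_k+1,$$

that is, $g_k=1+n+\dots+n^{k-1}$.

**Theorem.** *Let $n\ge2$.*

**(a)** *Every instance, with any number of tasks, satisfies $\mathrm{OPT}_{\rm EFS}\ge\mathrm{OPT}/g_n$.*

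**(b)** *For every $\varepsilon\in(0,1)$, there is a one-task instance with $\mathrm{OPT}>0$ and $\mathrm{OPT}_{\rm EFS}\le(1/g_n+\varepsilon)\,\mathrm{OPT}$.*

*Consequently,*

$$\mathrm{PoF}(n)=g_n=\frac{n^n-1}{n-1}.$$

Since $n^{n-1}<g_n<2n^{n-1}$, the theorem improves both bounds of [1] and gives $\mathrm{PoF}(n)=n^{n+O(1)}$. For example, with three agents the previous bounds were $81/16$ and $64$, and the true value is $13$.

The next two sections contain the entire proof. They use no result from the literature.

## 2. Proof of the upper bound (a)

Fix a task $j$ and put $R_j=W_j/g_n$. The $n$ intervals

$$[\,g_kR_j,\ g_{k+1}R_j),\qquad k=0,\dots,n-1,$$

are disjoint, and none contains the largest surplus $W_j=g_nR_j$. There are only $n-1$ other agents, so some interval contains none of $w_{1j},\dots,w_{nj}$. By the recurrence, this interval has the form

$$[\,t_j,\ nt_j+R_j),\qquad\text{where }0\le t_j\le W_j.$$

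(If $W_j=0$, all the intervals are empty and $t_j=0$.)

The continuous function $\alpha\mapsto\max_iu_{ij}(\alpha)$ is at most $0$ at $\alpha=0$ and equals $W_j$ at $\alpha=1$. Choose $\alpha_j\in[0,1]$ at which it equals $t_j$, and give task $j$ to an agent $a(j)$ attaining the maximum. Her surplus is at least her utility $t_j$, and it lies outside the chosen interval. Therefore

$$w_{a(j)j}\ge nt_j+R_j.\tag{2}$$

Do this for every task, and give each agent $h$ the subsidy $s_h=\sum_{j\notin S_h}t_j$. Task $j$ is worth exactly $t_j\ge0$ to its holder and at most $t_j$ to everyone else. So the effort constraints hold, and for all $i,h$,

$$V_i(h)\le\sum_{j\notin S_h}t_j+\sum_{j\in S_h}t_j=\sum_jt_j,$$

with equality when $h=i$. The contract is therefore EFS. By (1) and (2),

$$\mathrm{Rev}=\sum_j\bigl(w_{a(j)j}-nt_j\bigr)\ge\sum_jR_j=\frac{\mathrm{OPT}}{g_n}.\qquad\blacksquare$$

## 3. Proof of the lower bound (b)

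Take one task with reward $1$, and drop the task index. Put $R=\varepsilon^n/g_n$, and for $i=1,\dots,n$ set

$$w_i=g_iR,\qquad p_i=w_i/\varepsilon^{i},\qquad c_i=p_i-w_i.$$

The instance is valid because $0<w_i<p_i\le1$. It has $\mathrm{OPT}=g_nR$ and

$$u_i(\alpha)=w_i\Bigl(1-\frac{1-\alpha}{\varepsilon^{i}}\Bigr).$$

Consider any EFS contract, and suppose it gives the task to agent $a$ at share $\alpha$. If $a=1$, then (1) gives $\mathrm{Rev}\le w_1=R$.

Otherwise let $b=a-1$. The effort constraint says $1-\alpha\le\varepsilon^a$, so $u_b(\alpha)\ge(1-\varepsilon)w_b$. Agent $b$ holds only a subsidy. Nobody envies $b$, and $b$ does not envy $a$, so every agent $i$ has payoff

$$V_i(i)\ \ge\ s_b\ \ge\ u_b(\alpha)\ \ge\ (1-\varepsilon)w_b.$$

Since $w_a=nw_b+R$, equation (1) gives

$$\mathrm{Rev}\le w_a-n(1-\varepsilon)w_b=R+\varepsilon nw_b\le R+\varepsilon w_a.$$

In both cases, $\mathrm{Rev}\le R+\varepsilon\,\mathrm{OPT}=(1/g_n+\varepsilon)\,\mathrm{OPT}$. $\qquad\blacksquare$

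## 4. Discussion

**Comparison with the original proof.** The proof in [1] has four components. Each is removed or shortened here.

| Proof in [1] | Proof here |
|---|---|
| A lemma characterizing the assignment and the optimal subsidies for one task | Not needed |
| An iterative algorithm, with an inductive revenue bound and a termination argument based on slopes | One pigeonhole step, with intervals fixed in advance |
| A check of envy-freeness for many tasks, splitting the tasks into three classes for each pair of agents | One inequality, because all agents have the same payoff |
| A hard instance analyzed by computing and ordering the breakpoints of $\max_iu_i$, then optimizing on each piece | One comparison of the worker with the preceding agent |

**The proof remains constructive.** In Section 2, one may take $\alpha_j=1$ if $W_j=0$, and otherwise

$$\alpha_j=\min_{i:\ p_{ij}r_j>0}\frac{t_j+c_{ij}}{p_{ij}r_j}.$$

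So the contract can be computed in polynomial time. It also gives all agents the same payoff. Requiring equal payoffs in addition to envy-freeness therefore leaves the worst-case price unchanged.

**Credit for ideas.** The plan of treating tasks separately, giving each to an agent of highest utility, and compensating the others equally comes from [1]. Using transfers to obtain envy-freeness and equal payoffs together was studied in fair division by Aziz [3]. The scaling by powers of $1/\varepsilon$ in Section 3 is modeled on the lower bound of Dütting, Roughgarden and Talgam-Cohen [4] for linear contracts with a single agent. The pigeonhole argument, the matching instance with its short analysis, and the exact value of $\mathrm{PoF}(n)$ are the contributions of this note.
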